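# Two-orbit polyhedra in ordinary space that are finite, vertex-intransitive, or combinatorially regular

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A skeletal polyhedron in $\mathbb E^3$ is *two-orbit* if its symmetry group has exactly two orbits on flags. Such a polyhedron may have any of three further properties:

1. it is finite;
2. it is combinatorially regular, that is, a *regular polyhedron of index 2*;
3. it has two vertex orbits.

**Previous results.** Extending work of Wills [3], Cutler and Schulte [1] showed that the two-orbit polyhedra with all three properties form 22 families. Cutler [2] removed property 3 and found 10 further polyhedra. Schulte [4] classified the chiral polyhedra into six families, and Pellicer and Weiss [5] showed that three of these are combinatorially regular. Matteo [6] treated convex polytopes and tilings. The abstract theory is due to Hubard [7] and Hubard–Schulte [8]. The enumeration of all two-orbit polyhedra is posed as an open problem in [9].

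**New results.** We show that *any one* of the three properties suffices for a complete classification. Polyhedra are counted up to similarity. A *family* consists of the polyhedra given by one construction as its parameters, if any, vary.

**Theorem A.** The two-orbit polyhedra with two vertex orbits form exactly 71 families: 42 of finite polyhedra (Table 1) and 29 of infinite polyhedra (Tables 2 and 4). The combinatorially regular ones form 24 of these families, namely the 22 of [1] and two families of infinite polyhedra.

**Theorem B.** The finite two-orbit polyhedra are the members of those 42 families together with exactly 67 vertex-transitive polyhedra, described in Section 4.

**Theorem C.** The infinite regular polyhedra of index 2 form exactly 48 families (Table 5). With [1, 2], this classifies all regular polyhedra of index 2 in $\mathbb E^3$.

Many individual entries are familiar, such as the quasi-regular star polyhedra and the rhombic tilings. To my knowledge the three classifications are new. The proofs use no computer. We do not treat polyhedra having none of the three properties.

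## 2. Conventions and quoted results

A *polyhedron* is a connected graph of finite valency with distinguished simple cycles or two-way infinite simple paths, called *faces*. Its vertices are distinct points of $\mathbb E^3$, finitely many in each bounded set. Every edge lies in exactly two faces, and every vertex-figure is one cycle of length at least 3. A *corner* is a pair of consecutive edges of a face.

As in [1], the symmetry group $G$ is taken to act trivially on directions orthogonal to the affine hull. It is then discrete and acts freely on flags. A polyhedron and its Petrie dual, when that is a polyhedron, have the same symmetries.

Capital letters denote linear parts of isometries, and $G_0$ is the group of linear parts of $G$. For $X\in O(3)$, let $\bar X$ be whichever of $\pm X$ is a rotation. An involution has *kind* R if it is a plane reflection and *kind* H if it is a half-turn.

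We use the list of finite subgroups of $O(3)$ and the following results.

- **(B1)** An infinite discrete isometry group acts as a crystallographic group on some invariant affine subspace $E$, of dimension $k\ge1$. The kernel is its largest finite normal subgroup (Bieberbach; see [11]).
- **(B2)** Every isomorphism of crystallographic groups is conjugation by an affine map (Bieberbach).
- **(B3)** A group that has $\mathbb Z^k$ as a subgroup of finite index, and has no nontrivial finite normal subgroup, is isomorphic to a $k$-dimensional crystallographic group (Zassenhaus).
- **(GD)** There are 30 infinite geometrically regular polyhedra (Grünbaum, Dress; see [10, §7E]). Six are planar: $\{4,4\},\{3,6\},\{6,3\}$ and their Petrie duals. Each planar $Q$ has two blends, $Q\#\{\,\}$ and $Q\#\{\infty\}$, with a height parameter $h$. In these the generators $r_0,r_1,r_2$ send the height $z$ to $(h-z,\,z,\,z)$ and $(h-z,\,-z,\,z)$ respectively. The remaining twelve are *pure*, that is, they have irreducible groups.

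Two simple observations recur.

**(O1)** If $D$ is generated by involutions $x,y$, and a power $g$ of $xy$ fixes a point, then $g$ fixes the whole $D$-orbit of that point. This holds because $\langle g\rangle$ is normal in $D$.

**(O2)** Suppose $G$ preserves a line $L$, and let $u\notin L$. Then $G_u\le\langle\sigma,\eta\rangle\cong C_2^2$, where $\sigma$ and $\eta$ are the reflections in the planes through $u$ containing $L$ and perpendicular to $L$. If all vertices lie on $L$, vertex stabilizers have order at most 2.

## 3. Proof of Theorem A

### 3.1 Generators

Let $P$ have two flag orbits and two vertex orbits. Then all flags at a given vertex are equivalent, and every edge joins the two vertex orbits. Fix a flag $(u,uv,F)$. There are involutions $a,b,c\in G$ such that $a$ fixes $u$ and $F$, $b$ fixes $v$ and $F$, and $c$ fixes $u$ and $v$. By connectedness they generate $G$. Put $D=\langle a,b\rangle$.

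The following lemma is a geometric form of the group description in [7].

**Lemma 1.** Points $u,v$ and involutory isometries $a,b,c$ satisfying the conditions below, with $G=\langle a,b,c\rangle$, define a polyhedron on which $G$ has two flag orbits and two vertex orbits. Every $P$ as above arises in this way.

- (C1) $G$ is discrete.
- (C2) $G_u=\langle a,c\rangle$ and $G_v=\langle b,c\rangle$, of orders $2q,2q'\ge6$.
- (C3) $v\notin Gu$.
- (C4) $G_u\cap G_v=\langle c\rangle$.
- (C5) $D_u=\langle a\rangle$ and $D_v=\langle b\rangle$.

The polyhedron is two-orbit unless some isometry exchanges $u$ with $v$, conjugates $a$ and $b$ to each other, and commutes with $c$. In that case it is geometrically regular.

*Proof.* Necessity follows from the free action on flags. Conversely, take as edges the $G$-images of $uv$, and as faces the $G$-images of $F=D\cdot uv$. By (C3)–(C5), $F$ is connected and 2-valent, and the faces containing $uv$ are $F$ and $cF$. These differ because $cav\ne av$. The corners at $u$ are the $G_u$-images of $(v,u,av)$, so the vertex-figure is a $q$-cycle. The same argument applies at $v$. The isometry in the last statement is exactly a symmetry reversing $uv$ and preserving $F$. ∎

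The data $(u,v,a,b,c)$ are determined by $P$ up to symmetry and the exchange $(u,a)\leftrightarrow(v,b)$. This shows that the families below are distinct.

Replacing $b$ by $b^*=cbc$ affects only (C5), and gives the Petrie dual. Conjugating both $a$ and $b$ by $c$ leaves the polyhedron unchanged.

### 3.2 Finite polyhedra

Let $G$ fix $o$. Each vertex orbit has at least three points, so $u,v\ne o$. Thus $G_u$ and $G_v$ are dihedral groups of order at least 6 that fix the lines $ou$ and $ov$ pointwise. These lines differ by (C4). Hence $a,b,c$ are plane reflections and $G$ is $[3,3]$, $[3,4]$ or $[3,5]$.

The rays $ou$ and $ov$ lie in a common mirror, on axes of orders $q,q'\ge3$, and their stabilizers generate $G$. Table 1 lists all such pairs of rays. Two 3-fold axes of $[3,4]$ generate only $[3,3]$. A mirror of $[3,5]$ contains two 3-fold and two 5-fold axes.

**Table 1.**

| $G$ | $(q,q')$ | angle $uov$ (rounded) | families |
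|---|---|---|---|
| $[3,3]$ | (3,3) | 71°, 109° | 2·2 |
| $[3,4]$ | (4,4) | 90° | 2 |
| $[3,4]$ | (3,4) | 55°, 125° | 2·2 |
| $[3,5]$ | (3,3) | 42°, 138° | 2·2 |
| $[3,5]$ | (5,5) | 63°, 117° | 2·6 |
| $[3,5]$ | (3,5) | 37°, 79°, 101°, 143° | 4·4 |

The mirrors of $a$ and $b$ make angles $i\pi/q$ and $j\pi/q'$ with that of $c$, where $i,j$ are units modulo $q,q'$. The pair $(i,j)$ counts up to a common sign, and up to interchange if $q=q'$. This gives the last column.

Conditions (C1), (C2) and (C4) are clear. Condition (C5) holds because neither $u$ nor $v$ lies on both the mirror of $a$ and that of $b$.

The parameter is $\lambda=|ov|/|ou|>0$. If $q=q'$ and $\lambda=1$, then either $v\in Gu$, or the result is the cube or its Petrie dual. We exclude this value. Otherwise no symmetry takes $u$ to $v$.

We obtain 42 families. The 22 with $q=q'$ are those of [1]. The other 20 have two valencies, so they are not combinatorially regular.

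### 3.3 Infinite polyhedra: the axial case

Let $P$ be infinite. By (O2), $k\ge2$, so $G_0$ is a finite crystallographic point group. Neither $A$ nor $B$ commutes with $C$, so $\bar A,\bar B,\bar C$ are half-turns. They generate a dihedral group of order 6, 8 or 12, or the octahedral rotation group $O\cong S_4$.

Suppose first that the group is dihedral, and call its main axis vertical. Write $g=(g',g'')$ for the horizontal and vertical parts of $g$. Then $a',b',c'$ are line reflections, and $u'\ne v'$ since $k\ge2$.

If $u$ and $v$ have equal heights, $P$ is planar and all generators have kind R. Otherwise $c$ has kind R, while $a$ and $b$ may have either kind, and the height difference is a free parameter.

After conjugating $a$ or $b$ by $c$, the three lines form a triangle with acute angles $\alpha,\beta$ at $u',v'$. Up to exchange, $(\alpha,\beta)$ is $(30°,60°)$, $(45°,45°)$, $(60°,60°)$ or $(30°,30°)$. If $\alpha=\beta$ and $a,b$ have the same kind, any resulting polyhedron is regular by Lemma 1. So for $\alpha=\beta$ we may assume that $a,b$ have kinds HR.

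Let $m_u,m_v$ be the reflections in the horizontal planes through $u,v$. For $(30°,30°)$ we have $(ab)^3=m_u\notin\langle a,c\rangle$, which violates (C2).

In the other cases the triangle is a Coxeter triangle. This gives (C1), (C3) and (C4), and shows that $G_u\le\langle a,c,m_u\rangle$. Condition (C2) at $u$ follows in three cases.

- If $a$ has kind R, no element of $G$ has vertical part $m_u''$.
- If $a$ has kind H and $\alpha=60°$, then $m_u=(ac)^3$.
- If $a$ has kind H and $\alpha\ne60°$, then $a'b'$ and $a'c'$ have even order. A word with trivial horizontal part therefore contains $a$ an even number of times. Its vertical part cannot be $a''=m_u''$.

The first two cases also give (C2) at $v$.

Condition (C5) holds if $D$ is infinite, since its finite subgroups then have order at most 2. It also holds if $D$ is finite and acts faithfully on the horizontal plane. The only remaining case is $(60°,60°)$ with generator $b$. There $(ab)^3=m_u$ violates (C5). This leaves 13 families.

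**Table 2.** Each face-length entry represents one family.

| $(\alpha,\beta)$ | kinds of $a,b$ | $(q,q')$ | face length with $b$ | with $b^*$ |
|---|---|---|---|---|
| (30°,60°) | planar | (6,3) | 4 | 12 |
| (30°,60°) | RR | (6,3) | 4 | 12 |
| (30°,60°) | HR | (6,3) | 4 | 12 |
| (30°,60°) | RH | (6,6) | 4 | 12 |
| (30°,60°) | HH | (6,6) | ∞ | ∞ |
| (45°,45°) | HR | (4,4) | 4 | ∞ |
| (60°,60°) | HR | (6,3) | — | ∞ |

The two $(45°,45°)$ families project isomorphically onto $\{4,4\}$ and its Petrie dual, so they are combinatorially regular. We call them the *egg-boxes*.

In general, combinatorial regularity requires $q=q'$ and an automorphism of $G$ that exchanges $a,b$ and fixes $c$. In the two rows with $(q,q')=(6,6)$, the element $(bc)^3=m_v$ has infinite centralizer in $G$, while $(ac)^3$ has finite centralizer. So no other polyhedron in Table 2 is combinatorially regular.

### 3.4 Infinite polyhedra: the cubic case

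Now let $\bar G_0=O$. Put $U=\langle A,C\rangle$ and $W=\langle B,C\rangle$. Then $\bar U$ and $\bar W$ are distinct maximal subgroups of $O$. Each is dihedral about a 3-fold or 4-fold axis perpendicular to the axis of $\bar C$. Up to exchange, and up to conjugating $a$ or $b$ by $c$, there are three types.

| type | axis of $\bar A$ | axis of $\bar B$ | axis of $\bar C$ | relators |
|---|---|---|---|---|
| I | (0,1,−1) | (0,1,1) | (1,−1,0) | $(ac)^3,(bc)^3,(ab)^2$ |
| II | (0,1,−1) | (1,0,0) | (1,−1,0) | $(ac)^3,(bc)^4,(ab)^2,(bca)^3$ |
| III | (0,1,−1) | (1,0,−1) | (0,0,1) | $(ac)^4,(ab)^3,(abac)^2,(bca)^3$ |

The relators present $O$. In type I this is the Coxeter presentation of $S_4$. In types II and III it is the presentation of $[3,4]$ modulo its centre, with Coxeter generators $(a,c,b)$ and $(aba,a,c)$ respectively. Hence the kernel $N$ of $G\to O$ is the normal closure of the relators. It consists of translations and point reflections.

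**Lemma 2.** In the cubic case, (C2) implies (C4) and (C5), for both $b$ and $b^*$.

*Proof.* No nontrivial element of $N$ fixes two points. So $G_u\cap G_v$ embeds in $\bar U\cap\bar W$, which is $\langle\bar C\rangle$ in types I and II.

In type III, $\bar U\cap\bar W$ is the four-group of coordinate half-turns. The group $U$ contains the half-turn about the $x$-axis, $W$ contains the half-turn about the $y$-axis, and neither contains $-1$. If (C4) failed, both half-turns would fix $v-u\neq0$, which is impossible.

Suppose (C5) fails at $v$, for either choice of the second generator, which we still call $b$. Then a nontrivial power $g$ of $ab$ fixes $v$. By (O1) it fixes $av\ne v$, so $g\notin N$. Its image in $O$ lies in $\bar W$ and cannot generate $\langle\bar A\bar B\rangle$, since $\bar A\notin\bar W$.

Hence $\bar A\bar B$ has order 4. This happens only in type II with $b^*$, and $g$ is then a half-turn parallel to the $x$-axis. The group $W$ contains its linear part only if $b$ has kind H. The finite group $D$ must then fix $\mathrm{Fix}(b)\cap\mathrm{Fix}(g)=\{v\}$, contradicting $av\ne v$.

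At $u$ the same argument ends sooner, since in type II the group $\bar U$ contains no coordinate half-turn. ∎

Put $u=0$, $v=e$ and $d=bu=e-Be$. Then $a=A$, $c=C$ and $b(x)=Bx+d$, with $Ce=e$. Write $[w]$ for the point reflection $x\mapsto w-x$, and $T$ for the translation subgroup of $G$. Then $N=T$, or $N=T\cup T[w]$ for some $w$. Condition (C1) says that $T$ is discrete.

By maximality of $\bar U$, the stabilizer $G_u$ can exceed $\langle a,c\rangle$ in only two ways. It may contain an additional point reflection, or it may map onto $O$. The latter is equivalent to $bu\in Nu$. The same holds at $v$. Thus (C2) is equivalent to the following four tests, where conditions involving $w$ are omitted if $N=T$.

- (a) If $-1\notin U$, then $w\notin T$.
- (b) $d\notin T\cup(w+T)$.
- (c) If $-1\notin W$, then $2e\notin w+T$.
- (d) $Ae-e\notin T$ and $Ae+e\notin w+T$.

Here $-1\in U$ exactly when $\bar A\bar C$ has order 3 and $a,c$ have different kinds. The same rule applies to $W$.

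Three reductions shorten the case list.

- If $a,b,c$ have kinds RRR, their mirrors meet and $G$ is finite.
- Condition (C3) can fail only if $U$ and $W$ are conjugate. This requires type I or III with $a,b$ of the same kind.
- Put $J(x,y,z)=(x,y,-z)$ in type I and $J(x,y,z)=(y,x,z)$ in type III. This map exchanges $\bar A,\bar B$ and fixes $\bar C$, so the order of the kinds of $a,b$ is immaterial. If those kinds agree, Lemma 1 and irreducibility show that a resulting polyhedron is regular exactly when $Je=\pm e$. This removes RRH and HHH in these two types.

Thirteen cases remain. Let $L_1(m),L_2(m),L_3(m)$ be the lattices generated by the signed permutations of $(m,0,0)$, $(m,m,0)$ and $(m,m,m)$. The group $T$ is generated by the signed permutations of:

- the translation relators;
- the differences $w-w'$, for point-reflection relators $[w],[w']$;
- the vectors $Aw-w$, $Cw-w$ and $Bw+2d-w$, which come from conjugating $[w]$ by the generators.

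Table 3 gives the results. To evaluate the relators, note that $(ab)^2$ is translation by $Ad-d$ in types I and II, and that
$$(bca)^3(x)=M^3x+(1+M+M^2)d,\qquad M=BCA.$$
Translations are listed up to sign. In scaling $e$, we discard only directions for which $b$ fixes $u$ or $a$ fixes $v$.

**Table 3.** The kinds are those of $a,b,c$.

| case | $e$ | $d$ | nontrivial relators | $T$ |
|---|---|---|---|---|
| I HRR | $(t,t,1-t)$ | $(0,1,1)$ | $[0],\ (0,2,2)$ | $L_2(2)$ |
| I HHR | $(s,s,t)$ | $(2s,s-t,t-s)$ | $[0],\ [2e],\ (4s,0,0)$ | generated by the orbit of $2e$ |
| I RHH | $(1,-1,0)$ | $(2,-1,1)$ | $[0],\ (0,2,-2)$ | $L_2(2)$ |
| II HRR | $(1,1,t)$ | $(2,0,0)$ | $[0],\ (4,0,0),\ (2,-2,2)$ | $L_3(2)$ |
| II RHR | $(t,t,t+1)$ | $(0,2t,2t+2)$ | $(0,2,-2),\ (2,-2,2)$ | $L_1(2)$ |
| II HHR | $(s,s,t)$ | $(0,2s,2t)$ | $[0],\ 2(s+t)(0,1,1),\ [2(-s-t,s-t,s+t)]$ | $L_2(2s+2t)+L_1(2s-2t)$ |
| II RRH | $(1,-1,0)$ | $(2,0,0)$ | $[0],\ (2,-2,2)$ | $L_3(2)$ |
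| II HRH | $(1,-1,0)$ | $(2,0,0)$ | $(4,0,0),\ [(2,2,2)]$ | $L_1(4)$ |
| II RHH | $(1,-1,0)$ | $(0,-2,0)$ | $[0],\ (0,2,-2),\ [(2,-2,-2)]$ | $L_1(2)$ |
| II HHH | $(1,-1,0)$ | $(0,-2,0)$ | $(0,2,2),\ (2,-2,2)$ | $L_1(2)$ |
| III HRR | $(1,t,0)$ | $(1,0,-1)$ | $[(0,2,-2)],\ (2,2,-2)$ | $L_3(2)$ |
| III HHR | $(s,t,0)$ | $(s,2t,s)$ | $2(s+t)(1,1,1),\ (0,0,4t),\ [2(-t,s+t,s-t)]$ | $L_1(4s)+L_1(4t)+L_3(2s+2t)$ |
| III HRH | $(0,0,1)$ | $(-1,0,1)$ | $[(0,-2,2)],\ (2,-2,0),\ [(-2,0,0)]$ | $L_1(2)$ |

**Cases without parameters.** I RHH fails (c). II RHH and II HHH fail (b). III HRH fails (a). II RRH and II HRH pass all four tests.

**Cases with one real parameter.**

- In I HRR, test (c) fails exactly for odd integers $t$. Since $Ae+e=(0,2t-1,1-2t)$, test (d) fails exactly for $t\in\frac12+\mathbb Z$.
- In II HRR, test (c) fails exactly for odd integers $t$, and (d) can fail only then.
- In II RHR, test (b) fails exactly for $t\in\mathbb Z$.
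- In III HRR, test (c) fails exactly for even integers $t$, and (d) can fail only then.

The tests not mentioned always pass.

**The HHR cases.** Here $T$ is discrete exactly when $s,t$ can be scaled to coprime integers. Assume this has been done.

*Type I.* Tests (b) and (d) reduce to $(0,s+t,s+t)\notin T$ and $(0,s-t,t-s)\notin T$. If $s,t$ are both odd, then $T=L_3(2)$ and one of $s\pm t$ is divisible by 4, so a test fails.

If $s+t$ is odd, both tests pass. Then $T=L_1(2)$ for even $s$ and $T=L_2(2)$ for odd $s$, and
$$Gu=T+\{0,(0,1,1),(1,0,1),(1,1,0)\}.$$
This set contains $e$ exactly when $4\mid t$. The remaining regular case is $s=0$.

*Type II.* If $s+t$ is odd, then $d\in T=L_1(2)$. If $s,t$ are odd and $4\mid s-t$, then $Ae+e=(0,s-t,t-s)\in T=L_2(4)$. If $4\mid s+t$, then $T=L_1(4)$. In this last case each of $d$, $2e$, $Ae\pm e$ has a coordinate congruent to 2 modulo 4, so all tests pass.

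*Type III.* If $s+t$ is odd, then $T=L_3(2)$. Test (a) fails for even $s$, and test (c) fails for even $t$.

If $s,t$ are odd, then $T=L_1(4)$ and $w\equiv(2,0,0)$, and all tests pass. Moreover $Gu=N\{0,d,Ad\}$ with $Ad=(-s,-s,-2t)$. Reduction modulo 4 shows that $e\notin Gu$. The regular cases are $s=\pm t$.

In type III, the map $x\mapsto-x$ on the first coordinate turns $b^*$ into $b$ and only changes the parameter. In types I and II the two choices give different orders of $\bar A\bar B$. We obtain 16 families.

**Table 4.** The vector $e$ is as in Table 3. In the HHR rows, $s,t$ are coprime integers.

| case | $(q,q')$ | condition | families |
|---|---|---|---|
| I HRR | (6,3) | $t\notin(1+2\mathbb Z)\cup(\frac12+\mathbb Z)$ | 2 |
| I HHR | (6,6) | $s+t$ odd, $4\nmid t$, $s\ne0$ | 2 |
| II HRR | (6,4) | $t\notin1+2\mathbb Z$ | 2 |
| II RHR | (3,4) | $t\notin\mathbb Z$ | 2 |
| II HHR | (6,4) | $s+t\equiv0\pmod 4$ | 2 |
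| II RRH | (6,4) | none | 2 |
| II HRH | (3,4) | none | 2 |
| III HRR | (4,4) | $t\notin2\mathbb Z$ | 1 |
| III HHR | (4,4) | $s,t$ odd, $s\ne\pm t$ | 1 |

Finally, suppose one of these were combinatorially regular. By (B2), an affine map $j$ would exchange $a,b$ and fix $c$ under conjugation. Its linear part normalizes the irreducible group $G_0$, so $j$ is a similarity. Since $j^2$ centralizes $G$, it is an isometry. Then $a,b$ have the same kind, and $u,v$ are the unique fixed points of $G_u,G_v$. So $j$ exchanges $u$ and $v$, and $P$ is geometrically regular, a contradiction.

Since $42+13+16=71$, Theorem A follows. ∎

## 4. Proof of Theorem B

By Theorem A we may assume that $P$ is finite and vertex-transitive, of valency $q$. Let $G$ fix the origin $o$, and let $u$ be a vertex. The group $G_u$ has order $q$ and fixes the line $ou$ pointwise. In particular $P$ is not planar.

As a subgroup of index 2 in the automorphism group of the vertex-figure, $G_u$ is generated by one of the following:

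1. an element $\sigma$ of order $q$;
2. two involutions $a,b$ reversing the two corners at $u$ that contain an edge $uv$;
3. two involutions $c,c'$ fixing the two edges $uv,uv'$ of a corner.

In cases 1 and 2, $G$ is simply transitive on directed edges. So there is a unique $r\in G$ exchanging $u$ and $v$.

**Case 1 does not occur** (compare [4]). Here $\sigma$ is a rotation. The reflection $c$ in the plane $ouv$ inverts $\sigma$ and commutes with $r$, so it normalizes $G$. The two faces at $uv$ contain either the two walks $(\sigma^{\pm1}v,u,v,r\sigma^{\pm1}v)$ or the two walks $(\sigma^{\pm1}v,u,v,r\sigma^{\mp1}v)$. The reflection $c$ preserves either pair, and the $G$-images of the pair determine the faces. Hence $c\in G_u=\langle\sigma\rangle$, a contradiction.

**Vertex sets.** In cases 2 and 3, $q=2m$ with $m\geq2$, and $G_u$ is a reflection group with $m$ mirrors.

The group $G$ is irreducible. Indeed, $u$ can neither lie on an invariant line through $o$ nor be perpendicular to it, because $Gu$ spans space. Such a line would therefore force $G_u$ to fix a plane pointwise.

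Since $G$ contains reflections, it is $[3,3]$, $[3,4]$, $[3,5]$ or the pyritohedral group $T_h$. Using $2m<|Gu|$, we get the following possibilities. The last column lists the sizes of the $G_u$-orbits on vertices other than $\pm u$, by increasing distance from $u$.

| vertex set | $G$ | $m$ | orbit sizes |
|---|---|---|---|
| octahedron | $[3,3]$ | 2 | 4 |
| octahedron | $T_h$ | 2 | 2, 2 |
| cube | $[3,4]$ | 3 | 3, 3 |
| cuboctahedron | $[3,4]$ | 2 | 4, 2, 4 |
| icosahedron | $[3,5]$ | 5 | 5, 5 |
| dodecahedron | $[3,5]$ | 3 | 3, 6, 6, 3 |
| icosidodecahedron | $[3,5]$ | 2 | 4, 4, 4, 2, 2, 4, 4, 4 |

Outside the octahedral rows, $G$ is the full symmetry group of the vertex set. The polyhedra constructed there are therefore two-orbit, and different choices give non-similar polyhedra.

**Case 2.** The neighbours of $u$ form one orbit of size $2m$. This gives eleven graphs: the octahedral graph, two on the cuboctahedron, two on the dodecahedron and six on the icosidodecahedron.

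All eleven are connected. Otherwise the preceding argument, applied to the stabilizer of a component, would make that component an octahedron. But no edge of the other ten graphs subtends a right angle at $o$.

For each graph there are three unordered pairs $\{a,b\}$ of involutions generating $G_u$. The corners are the $G$-images of $(v,u,av)$ and $(v,u,bv)$, and they form a $2m$-cycle at each vertex. The element $r$ either preserves or exchanges the two faces at $uv$.

*Suppose $r$ preserves them.* The faces are the images of $\langle a,r\rangle\cdot uv$ and $\langle b,r\rangle\cdot uv$. These are simple cycles. Indeed, by (O1) a power of $ar$ or $br$ fixing $u$ also fixes $v$, and so is trivial.

The ten non-octahedral graphs thus give 30 polyhedra. The octahedral graph gives the regular octahedron and two congruent copies of the tetrahemihexahedron. This yields **31** two-orbit polyhedra.

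*Suppose $r$ exchanges them.* We get the Petrie duals of the preceding polyhedra. The base face is $D\cdot uv$, where $D=\langle a,b'\rangle$ and $b'=rbr$. The Petrie dual of the octahedron is regular. For the tetrahemihexahedron, $ab'$ has order 4, so the face has eight edges on six vertices and is not simple.

In the other 30 cases the face is simple. To see this, suppose a nontrivial power $g$ of $ab'$ fixes $u$. By (O1) it fixes $b'u$. We have $b'u\ne u$. Also $b'u\ne-u$, because $b'$ fixes $v$ and $u\not\perp v$. So $g$ is a plane reflection.

Rotations in $G$ have order at most 5, so a power of $ab'$ is a plane reflection only if it equals $ab'$. But then $b'$ fixes $u$, which is false. Hence $D_u=\langle a\rangle$, and likewise $D_v=\langle b'\rangle$.

If $v\in Du$, some involution of $D$ exchanges $u$ and $v$. It must be $r$, so $b=rb'r\in D_u$, a contradiction. The face is therefore simple, and we obtain **30** more polyhedra.

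**Case 3.** The neighbours of $u$ form two orbits of size $m$. On the icosidodecahedron the resulting graph is disconnected. For $T_h$, the graph and corners are those of the octahedron, and $G$ is edge-transitive. This gives only the octahedron and its Petrie dual, which are regular.

There remain the cube, dodecahedron and icosahedron. Here $v'=-w$, where $v,w$ are distinct neighbours of $u$ in the solid. Up to $G_u$ there is one choice of $(v,w)$ for each of the first two solids, and there are two for the icosahedron.

The edges $uv$ and $uv'$ have different lengths. So the face through this corner is preserved by symmetries $r,r'$ reversing these two edges. Writing $R_x$ for the reflection with normal $x$, we have
$$r\in\{R_{u-v},\,-R_{u+v}\},\qquad r'\in\{R_{u+w},\,-R_{u-w}\}.$$
The face is the orbit of the corner under $D=\langle r,r'\rangle$. Since $G$ is simply transitive on corners, a polyhedron results exactly when $D_u=1$.

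For unit vertices, the angle between $u\mp v$ and $u\pm w$ has cosine
$$\frac{1-v\cdot w}{2\sqrt{1-(u\cdot v)^2}}.$$
So if $r,r'$ have the same kind, $|D|$ is 8 for the cube, 6 for the dodecahedron, and 10 in both icosahedral cases. We go through the kinds of $r,r'$.

- **HH.** The group $G_u$ contains no half-turn, so any element of $D_u$ is a power of $rr'$. By (O1) it fixes the independent vectors $u,v,v'$ and is trivial. This gives 4 polyhedra.
- **RR.** The orbit $Du$ is planar. A plane contains at most 4 vertices of the cube and at most 5 of the icosahedron, so these cases fail. For the dodecahedron, $Du$ is not an equilateral triangle, so it has 6 points. This gives 1 polyhedron.
- **RH and HR.** Here $Du\subseteq\Pi\cup-\Pi$, where $\Pi$ is the planar regular polygon with consecutive vertices $v,u,w$ for RH, or $-v,u,-w$ for HR. If $\Pi$ has an odd number $n$ of vertices, then $|D|=4n>|Du|$. The polygon $\Pi$ is a triangle, pentagon or pentagram, except for RH on the cube. There it is a square and $|D|=|Du|=4$. This gives 1 polyhedron.

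Case 3 yields **6** polyhedra, and $31+30+6=67$. ∎

## 5. Proof of Theorem C

### 5.1 The constructions

Say that $\{4,4\}$, its Petrie dual and their four blends have *square type*.

**Stretches.** Stretch a polyhedron of square type horizontally by a factor $\mu\ne1$. The stretch is *rectangular* if it is along an edge of the underlying square grid, and *rhombic* if it is along a diagonal. Exactly half of the symmetries remain isometries, so the result has index 2.

**Slides.** Let $Q$ be pure or a blend with $\{\infty\}$, with generators $r_0,r_1,r_2$ and base vertex $o$. As the proof of Lemma 3 will show, $o$ is the only fixed point of $\langle r_1,r_2\rangle$.

Let $n$ be a unit vector along the axis of the nontrivial rotation $(R_1R_2)^2$. Define signs by $R_in=\chi_in$ for $i=1,2$, and choose a sign $\chi_0=\varepsilon$.

Form a double cover of the edge graph of $Q$. Its vertices are the point–vector pairs $g(o,\pm n)$ with $g\in G(Q)$. Its edges join $g(o,\pm n)$ to $gr_0(o,\pm\varepsilon n)$. Lift the faces of $Q$ and take the component containing $(o,n)$. The elements $(r_i,\chi_i)\in G(Q)\times\{\pm1\}$ send the base flag to its three neighbours, so this component is combinatorially regular.

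Place the vertex $(x,m)$ at $x+\lambda m$, and call the result $Q^\varepsilon_\lambda$. It is a polyhedron whenever these points are distinct. This excludes only a discrete set of values $\lambda>0$. The elements with sign $+1$ act as isometries, so the index is at most 2.

**Pleats.** Let $Q$ be a planar regular polyhedron of valency 3 or 4. We place vertices at heights $\pm h$ above those of $Q$. Call an edge *level* if its ends have equal heights, and *steep* otherwise.

For valency 4, lift one parallel class of grid lines alternately to heights $h$ and $-h$, and allow a rectangular stretch. For valency 3, take both points over every vertex and all four edges over every edge. The faces are then all lifts of faces of $Q$ whose edges are alternately level and steep.

**Tubes.** Take the vertices $(\pm1,0,j)$ for even $j$ and $(0,\pm1,j)$ for odd $j$, with arbitrary vertical scale. Join all pairs of vertices on consecutive levels.

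A vertically monotone path is a sequence of signs $(x_j)$. Take as faces the four zigzags, with $x_{j+2}=x_j$, and the four helices, with $x_{j+2}=-x_j$. This is a polyhedron whose two flag orbits correspond to the two kinds of face. The automorphism $x_j\mapsto(-1)^{\lfloor j/2\rfloor}x_j$ exchanges them, so it is regular of index 2. Its Petrie polygons are monotone, hence simple, and give a second family.

**Table 5.** The infinite regular polyhedra of index 2.

| construction | families |
|---|---|
| $Q^+_\lambda$ and $Q^-_\lambda$, with $Q$ pure | 24 |
| $Q^+_\lambda$, with $Q$ a blend with $\{\infty\}$; for square type a rectangular stretch is allowed, and then also $\lambda=0$ | 6 |
| rhombic stretches of the six polyhedra of square type | 6 |
| rectangular stretches of the two planar ones and their blends with $\{\,\}$ | 4 |
| pleats | 4 |
| tubes | 2 |
| egg-boxes | 2 |

### 5.2 An affine action of the automorphism group

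Let $P$ be an infinite regular polyhedron of index 2. Let $\Gamma=\langle\rho_0,\rho_1,\rho_2\rangle$ be its automorphism group and $u$ its base vertex. Write $G=\ker\chi$, where $\chi:\Gamma\to\{\pm1\}$. By Theorem A, either $P$ is an egg-box or $G$ is vertex-transitive. Assume the latter, so that $\Gamma=G\Gamma_u$ and $|G_u|=q$.

Take $E$ and $k$ from (B1). By (B3), the quotient of $\Gamma$ by its largest finite normal subgroup is crystallographic. Apply (B2) to the image of $G$ in this quotient. It follows that the action of $G$ on $E$ extends to an affine action $\gamma\mapsto\hat\gamma$ of $\Gamma$. This action is crystallographic for a suitable *auxiliary metric* on $E$.

Put $r_i=\hat\rho_i$. If $k\ge2$, then $r_1$ and $r_2$ do not commute. Otherwise $r_2$ would be central and $\hat\Gamma$ would be virtually cyclic.

**Lemma 3.** For $k\geq 2$, and in the auxiliary metric, $r_0,r_1,r_2$ are the generators of a regular polyhedron $Q$. If $k=2$, then $Q$ is planar. If $k=3$, then $Q$ is pure or a blend with $\{\infty\}$.

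*Proof.* We follow the method of [10, §7E]. Let $o$ be a fixed point of the finite group $\langle r_1,r_2\rangle$, and put $e=r_0o-o\ne0$. Then $R_0e=-e$ and $R_2e=e$.

Let $k=2$. Then $r_1,r_2$ are line reflections whose mirrors meet at 30°, 45° or 60°. The map $r_0$ is the reflection or the half-turn exchanging $o$ and $o+e$. These are the six planar triples.

Let $k=3$, and suppose $\langle\bar R_0,\bar R_1,\bar R_2\rangle$ is dihedral. The horizontal parts have no common fixed point, so they form one of the same six triples. The vertical parts generate an infinite group. This forces $r_0,r_1$ to reverse the vertical direction and $r_2$ to fix it. We get a blend with $\{\infty\}$.

Otherwise the group is $O\cong S_4$. Up to conjugacy there are three possible triples $(\bar R_0,\bar R_1,\bar R_2)$:
$$\big((34),(13),(12)\big),\quad \big((12)(34),(13),(12)\big),\quad \big((12),(13),(12)(34)\big).$$

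Suppose $r_1,r_2$ both had kind R. Their common line would meet the fixed line of $r_0$ in the mirror of $r_2$, since irreducibility prevents these lines from being parallel. The group would then be finite.

If $r_2$ has kind H, then so does $r_0$, because the axes of $\bar R_0$ and $\bar R_2$ are perpendicular and $R_0e=-e$. So the kinds of $r_0,r_1,r_2$ are RHR, HHR, HRH or HHH. In each case $e$ is determined up to scale. There are thus at most twelve triples up to similarity, and the twelve pure polyhedra account for all of them. ∎

We next compare the true metric with the auxiliary one. Both are $G$-invariant.

If $Q$ is pure, $G_0$ contains the tetrahedral rotation group, so the metrics are proportional.

Otherwise $G_0$ contains the rotation $(R_1R_2)^2$. For a blend, this makes the horizontal and vertical directions orthogonal in both metrics. The horizontal metrics are proportional if the horizontal point group of $G$ contains a rotation of order at least 3.

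In the remaining case $Q$ has square type, and $G$ is the preimage of one of the two four-groups in the symmetry group of the square. The metrics may then differ by a stretch. It is rectangular when $(\chi(\rho_0),\chi(\rho_1),\chi(\rho_2))=(+,-,+)$. For the other four-group it is rhombic, and $\chi(\rho_1)=+1$.

### 5.3 The case $k=3$

If $u=o$, each vertex $\gamma u$ lies at $\hat\gamma o$. So $P$ is an affine image of $Q$. Since $P$ is not geometrically regular, it is a stretch.

Suppose $u\ne o$. Since $(\rho_1\rho_2)^2\in G_u$, we have $u=o+\lambda n$, and we may take $\lambda>0$. The sign by which $\Gamma_u$ acts on $n$ is nontrivial, and it is trivial on $G_u$. So it equals the restriction of $\chi$ to $\Gamma_u$.

The map $\gamma\mapsto(\hat\gamma,\chi(\gamma))$ is injective, and the vertex $\gamma u$ lies at $\hat\gamma(o+\chi(\gamma)\lambda n)$. Thus $P=Q^\varepsilon_\lambda$ in the auxiliary metric, with $\varepsilon=\chi(\rho_0)$.

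For a blend with $\varepsilon=-1$, all vertices move by the same vector, so $P$ is again an affine image of $Q$. For a blend with $\varepsilon=+1$, the signs are $(+,-,+)$, so only rectangular stretches occur. Hence $P$ appears in Table 5.

It remains to show that the listed slides are not geometrically regular. In each of them, $G_0$ fixes no nonzero vector. So $G$ has trivial centralizer in the affine group, and an isometry realizing $\gamma$ must equal $\hat\gamma$. Regularity would then make every $r_i$ an isometry, with $r_1u=r_2u=u$. This means $\lambda=0$ and no stretch.

### 5.4 The case $k=2$

The rotation $(r_1r_2)^2$ fixes the projection of $u$ to $E$, so that projection is $o$. Projection is therefore $\Gamma$-equivariant on vertices. If $P$ is planar, it is a stretch of $Q$.

Otherwise the vertices lie at heights $\pm h$, and some edge is steep. If every edge is steep, then $\rho_0$ exchanges the two heights and $\rho_1,\rho_2$ preserve them. So $P$ is a stretch of $Q\#\{\,\}$.

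Suppose both level and steep edges occur. They then distinguish the two flag orbits and alternate along faces. Label each flag of $P$ by its image flag in $Q$ and by an element of
$$Y=\{h,-h\}\times\{\text{level},\text{steep}\},$$
recording the height of its vertex and the type of its edge. The label determines the flag.

The three flag adjacencies act on $Y$ by permutations $s_0,s_1,s_2$. Here $s_0$ changes the height exactly for steep edges, $s_1$ exchanges level and steep, and $s_2=1$. They generate a dihedral group of order 8.

Thus the flags of $P$ form a component of $\mathrm{Flags}(Q)\times Y$. Its fibre over a flag of $Q$ is an orbit of the group $K$ induced on $Y$ by the relations of $G(Q)$. If $Q$ is the tiling $\{p,p'\}$ or its Petrie dual, $K$ is the normal closure of $(s_0s_1)^p$ and $s_1^{p'}$.

- For $\{4,4\}$, $K=1$. We get the pleats of valency 4, which are isomorphic to $Q$.
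- For $\{6,3\}$, $K=\langle s_1,(s_0s_1)^2\rangle$ is simply transitive on $Y$. We get the other two pleats. Their vertex-figures are hexagons, and their faces are simple 12-gons or infinite paths. Since $K$ acts freely, an adjacency word fixing one flag fixes all flags. So these polyhedra are combinatorially regular.
- For $\{3,6\}$, $K=\langle s_0s_1\rangle$ is transitive. Each vertex position would carry 24 flags. But $(s_1s_2)^6=1$, so each vertex has only 12 flags. This case is impossible.

The four pleats have exactly two flag orbits, distinguished by level and steep edges. So they have index 2.

### 5.5 The case $k=1$

By (O2), $q=4$ and $G_u=\langle\sigma,\eta\rangle$. The finite group $\hat\Gamma_u$ contains $\hat\eta$, so it fixes the projection of $u$ to the line $E$. Projection is therefore $\Gamma$-equivariant.

It follows that the ends $u,v$ of the base edge have different heights, say 0 and 1, and that $r_2=1$. The four-group $G_u$ acts nontrivially on $E$, so it is not $\langle\rho_2,\rho_1\rho_2\rho_1\rangle$. Hence
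$$\{\rho_1,\ \rho_2\rho_1\rho_2\}=\{\eta,\ \sigma\eta\}.$$

Use cylindrical coordinates $(\varphi,z)$ with $u=(0,0)$ and $v=(\theta,1)$. Since $\sigma=(\rho_1\rho_2)^2$ moves $v$, we have $\theta\ne0,\pi$. Let $r$ be whichever of $\rho_0$ and $\rho_0\rho_2$ lies in $G$. Then $r(\varphi,z)=(\theta-\varphi,1-z)$.

Conjugation by $\rho_2$ fixes $r$ and $\sigma$, and exchanges $\eta$ with $\sigma\eta$. The translation $(r\eta)^2$ commutes with $\sigma$. Therefore so does
$$(r\sigma\eta)^2:(\varphi,z)\mapsto(\varphi+2\theta,\ z+2).$$
This forces $\theta=\pm\pi/2$. The graph and corners are thus those of the tube. The choices $r=\rho_0$ and $r=\rho_0\rho_2$ give the tube and its Petrie dual.

Finally, the families in Table 5 are distinct. The two egg-boxes and the two tubes are separated by their faces. The other families are separated by $k$, by $Q$, by the signs $\chi(\rho_i)$, and, for $k=2$, by which of the level and steep edge types occur. Their number is $24+6+6+4+4+2+2=48$. ∎

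**Remark.** The polyhedron $P$ is chiral exactly when all three signs $\chi(\rho_i)$ are negative. In Table 5 this occurs only for $Q^-_\lambda$, where $Q$ is one of the three pure polyhedra of kinds HHH. This agrees with the three combinatorially regular chiral families of [5].
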